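\documentclass[10pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\newcounter{counter}
{\theorembodyfont{\rmfamily}
  \newtheorem{dfn}[counter]{Definition}
  \newtheorem{lem}[counter]{Lemma}
  \newtheorem{thm}[counter]{Theorem}
  \newtheorem{cor}[counter]{Corollary}
  \newtheorem{prop}[counter]{Property}
}
\newenvironment{prf}{\noindent Proof.}{\hfill$\Box$\medskip}

\newcommand{\cR}{{\cal R}}
\newcommand{\cI}{{\cal I}}
\newcommand{\Sk}{\mathit{Sk}}
\newcommand{\dev}{\Rrightarrow}
\newcommand{\fw}{\hookrightarrow}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sy}[1]{\mathit{#1}}

\begin{document}

\title{\bf Confluence of higher-order rewrite systems\\
whose critical pairs close in either direction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract:}
The confluence criteria of Huet and, at higher order, of van Oostrom
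apply to non-terminating left-linear systems. They require critical
pairs to be closed in a prescribed direction, from the inner reduct to
the outer one. Whether the direction matters is Problem~13 of the RTA
list of open problems. We prove that a left-linear, fully extended
Combinatory Reduction System, typed or not, is confluent if each
critical pair is closed by a development in one direction or the
other, subject to a decidable condition on where this development
copies and substitutes. Development closed systems always meet the
condition. First-order systems meet it unless a closing step copies a
ground term. Hence the three questions of Problem~13 have positive
answers, even for developments, outside this one case, which we leave
open. We also deduce that left-linear higher-order critical pair
completion is correct without any regard for termination.


\section{Introduction}

In 1970, Knuth and Bendix reduced the confluence of a terminating
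rewrite system to the joinability of its critical pairs \cite{kb}.
Nipkow lifted this analysis to higher-order patterns \cite{mn}. Blanqui
then carried it over to Inductive Data Type Systems (IDTSs), the
simply-typed version of Klop's Combinatory Reduction Systems (CRSs)
\cite{crs}, together with a termination criterion \cite{blanqui}.

Without termination, joinability is not enough. In 1980, Huet proved
that a left-linear first-order system is confluent if, in each critical
pair, the inner reduct rewrites to the outer reduct in one parallel
step \cite{huet}. Toyama relaxed the condition for overlaps at the root
\cite{toyama}. Van Oostrom replaced parallel steps by developments and
extended the result to higher order \cite{vo}. It is on his criteria
that \cite{blanqui} relies for IDTSs not known to terminate.

~

In all these results the direction is prescribed. Problem~13 of the RTA
list, posed by L\'evy in 1991 \cite{djk}, asks whether a left-linear
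system is still confluent when each critical pair is closed:
\begin{itemize}
\item[--] by a parallel step from the outer reduct to the inner one;
\item[--] by at most one step in this reversed direction;
\item[--] by at most one step, in a direction that depends on the pair.
\end{itemize}
The last question is singled out there, because a positive answer would
justify completion without any regard for termination.

The known proofs do not adapt. They show that the residual of a
development is again a development. With reversed pairs, the residual
of a single step can be a long sequence of steps, each creating the
next.

~

This paper gives a criterion in which the direction is free, the
closing steps are developments, and the rules are of higher order. We
mark, in each right-hand side, subterms that contain all its copying
and substituting, and call them {\em sealed}. The only requirement is
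that a closing development copies and substitutes inside the sealed
part of the step that it catches up with.

The proof rests on the following observation. However long the residual
of a step becomes, it never has to look into a sealed subterm that it
has itself created. It is therefore a reduction in a {\em linear}
system, in which sealed subterms are kept folded. Against such
reductions, each use of a critical pair consumes a finite resource.

Section~\ref{sec-crit} states the criterion. Section~\ref{sec-fold}
defines the linear system and the resource, and Section~\ref{sec-proof}
proves confluence. Section~\ref{sec-app} derives van Oostrom's theorem
for fully extended systems, the answer to L\'evy's questions when no
ground term is copied, and the correctness of higher-order completion.
We do not settle Problem~13 completely. The case that remains is
described in Section~\ref{sec-concl}.

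~

The closest earlier results are first-order partial answers to
Problem~13. Oyamaguchi and Ohta admit reversed pairs under conditions
on the positions of the closing steps \cite{oo97,oo04}, and Oyamaguchi
and Hirokawa analyse the subsystem of closing rules \cite{oh}. We do
not claim to subsume these results. Another approach examines larger
peaks, made of several overlaps at once. It is due to Gramlich
\cite{gramlich} and Okui \cite{okui}, and has been developed at higher
order by Dowek, F\'erey, Jouannaud and Liu \cite{dfjl}. Our criterion
needs only ordinary critical pairs. Development closedness is combined
with decreasing diagrams in \cite{hnoo}, and critical pairs for more
general left-hand sides are studied in \cite{nm}. Two ingredients of
our proof have well-known ancestors. Counting pattern symbols goes back
to the amount of overlap of \cite{huet,vo}, and recording a contraction
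by a new symbol is the idea behind proof terms \cite{terese}.


\section{Preliminaries}

We use the syntax of IDTSs \cite{blanqui}. Types play no role in what
follows, so everything holds for untyped CRSs too.

{\em Metaterms} are built from variables $x$, abstractions $[x]u$,
function symbols $f(\vec u)$ and metavariables $Z(\vec u)$, and are
taken up to renaming of bound variables. A {\em term} contains no
metavariable. A {\em valuation} $\sigma$ maps a metavariable $Z$ to an
expression $\ul(\vec x).v$, and then
$Z(\vec u)\sigma=v\{\vec x\mapsto\vec u\sigma\}$. We call $v$ the {\em
body} of $Z$ in $\sigma$, and allow it to be a metaterm.

Positions are words, $\eps$ is the root, and the body of an abstraction
is its argument~1. A position is {\em under} $p$ if it has $p$ as a
prefix, possibly an improper one. It is under a set $P$ if it is under
an element of $P$. Two positions are {\em disjoint} if neither is under
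the other. Their {\em meet} is their longest common prefix. We write
$pP$ for $\{pq\mid q\in P\}$. Two metaterms {\em coincide outside} a set
$P$ of disjoint positions if they differ only by their subterms at $P$.

A position of $u$ is {\em rigid} if no metavariable occurs strictly
above it. A rigid position carrying a metavariable is a {\em hole}. The
other rigid positions form the {\em skeleton} $\Sk(u)$. A hole is {\em
simple} if the arguments of its metavariable are distinct variables. A
{\em linear fully extended pattern} is a closed metaterm in which each
metavariable occurs once, at a simple hole, applied to all the
variables bound above it.

~

A {\em rule} is a pair $l\to r$ of closed metaterms of the same type
such that $l$ is headed by a function symbol and contains the
metavariables of $r$. Throughout the paper, $\cR$ is a possibly
infinite set of rules satisfying the following.

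~

\noindent{\bf Assumption (A)} Every left-hand side is a linear fully
extended pattern.

~

This covers the rule $\beta$, namely $@([x]Z(x),Y)\to Z(Y)$, but not
$\eta$. It also covers all left-linear first-order systems, whose
variables we regard as metavariables of arity~0.

A {\em step} at position $p$ replaces a subterm $l\sigma$ by $r\sigma$.
Its {\em pattern} is the set $p\,\Sk(l)$. By (A), whether a rule applies
at $p$ depends only on the symbols found at these positions. Steps may
also be performed in metaterms. We freely use the standard fact that
$\to^*$ is compatible with contexts, substitutions and valuations
\cite{crs}. In particular, if $u\to^*u'$ and each body of $\sigma$
reduces to the corresponding body of $\sigma'$, then
$u\sigma\to^*u'\sigma'$.

Two steps from the same metaterm {\em overlap} if their patterns
intersect. If they do not overlap, then either their positions are
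disjoint, or one step lies under a hole of the left-hand side used by
the other.

\begin{dfn}[Critical peak]
A {\em critical peak} $t_1\leftarrow L\to t_2$ consists of two
overlapping steps from a linear fully extended pattern $L$, such that
the union of their patterns is $\Sk(L)$. The pair $(t_1,t_2)$ is a {\em
critical pair}.
\end{dfn}

One of the two steps is at the root of $L$. Under (A), these are the
critical pairs of \cite{mn}, written in the syntax of CRSs. The proofs
of the four Properties of this paper are routine and are given in the
Appendix.

\begin{prop}
\label{prop-peak}
Any two overlapping steps from a term have the form
$C[t_1\tau]\leftarrow C[L\tau]\to C[t_2\tau]$ for some context $C$,
valuation $\tau$ and critical peak $t_1\leftarrow L\to t_2$.
\end{prop}

\begin{dfn}[Development]
\label{dfn-dev}
{\em Developments} $\pi:a\dev b$ between metaterms are defined
inductively.
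\begin{enumerate}
\item[(1)] $x\dev x$.
\item[(2)] If $\pi_i:a_i\dev b_i$ for all $i$, then
  $f(\vec a)\dev f(\vec b)$. Likewise, $\pi_1:a_1\dev b_1$ gives
  $[x]a_1\dev[x]b_1$.
\item[(3)] If $\pi_i:a_i\dev b_i$ for all $i$, then
  $Z(\vec a)\dev Z(\vec b)$.
\item[(4)] Let $l\to r$ be a rule whose metavariables $Z_i$ have bodies
  $a_i$ in $\theta$ and $b_i$ in $\theta'$. If $\pi_i:a_i\dev b_i$ for
  all $i$, then $l\theta\dev r\theta'$.
\end{enumerate}
A development is {\em empty} if it does not use clause (4).
\end{dfn}

Single steps and parallel steps are particular developments.


\section{Definition of the criterion}
\label{sec-crit}

\begin{dfn}[Seal]
A {\em seal} of a metaterm $u$ is a set $S$ of pairwise disjoint rigid
positions of $u$ such that:
\begin{enumerate}
\item[(1)] every hole that is not under $S$ is simple;
\item[(2)] any two distinct occurrences of a metavariable are under the
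  same element of $S$.
\end{enumerate}
A metavariable is {\em open} if it occurs at a hole that is not under
$S$.
\end{dfn}

An open metavariable thus occurs exactly once. The set $\{\eps\}$ is
always a seal. At the other extreme, take the non-simple holes of $u$
and the meets of two distinct occurrences of a metavariable, and keep
the topmost of these positions. They form the {\em least seal} of $u$,
which lies under every other seal. For instance, the least seal of
$f(Z(Y),g(X,X),K)$ is $\{1,2\}$.

From now on, we fix for each rule $\rho$ a seal $S_\rho$ of its
right-hand side. The {\em sealed positions} of a step by $\rho$ at $p$
are the positions $pS_\rho$ of its result.

\begin{dfn}[Sealed positions of a development]
Following the clauses of Definition~\ref{dfn-dev}, we associate with
$\pi:a\dev b$ a set $S(\pi)$ of rigid positions of $b$:
\begin{enumerate}
\item[(1)] $\emptyset$;
\item[(2)] $\bigcup_i i\,S(\pi_i)$;
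\item[(3)] $\emptyset$ if all the $\pi_i$ are empty, and $\{\eps\}$
  otherwise;
\item[(4)] $S_\rho\cup\bigcup_i q_i\,S(\pi_i)$, where $\rho$ is the rule,
  $i$ ranges over the indices of the open metavariables of $r$, and
  $q_i$ is the hole of $Z_i$ in $r$.
\end{enumerate}
\end{dfn}

\begin{dfn}[Closed peaks]
Consider a critical peak $t_1\leftarrow L\to t_2$. Let
$\{i,j\}=\{1,2\}$, and let $P_j$ be the set of sealed positions of the
step $L\to t_j$.
\begin{itemize}
\item[--] The peak is {\em closed towards $t_j$} if there is a
  development $\pi:t_i\dev t_j$ with $S(\pi)$ under $P_j$.
\item[--] It is {\em weakly closed towards $t_j$} if there is a
  development $\pi:t_i\dev w$ with $S(\pi)$ under $P_j$, and
  $t_j\to^*w$ by steps under $P_j$.
\end{itemize}
\end{dfn}

We can now state our main result.

\begin{thm}[Confluence]
\label{thm-main}
Let $\cR$ satisfy (A). Suppose that, for some choice of seals, every
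critical peak is closed towards one of its two reducts, or is weakly
closed towards both. Then $\cR$ is confluent.
\end{thm}

Weak closure is included only in order to contain the usual relaxation
for overlaps at the root. If it is left aside, the hypothesis is
decidable for finite systems, since there are finitely many seals,
critical peaks, and developments from a given metaterm.

As an example, take the untyped $\lambda$-calculus together with a
stack machine:
\[
\begin{array}{rcl}
\sy{app}(\sy{lam}([x]Z(x)),Y) &\to& Z(Y)\\
\sy{run}(\sy{app}(X,Y),K) &\to& \sy{run}(X,\sy{arg}(Y,K))\\
\sy{run}(\sy{lam}([x]Z(x)),\sy{arg}(Y,K)) &\to& \sy{run}(Z(Y),K)
\end{array}
\]
This system does not terminate. Its only non-trivial critical pair has
inner reduct $\sy{run}(Z(Y),K)$ and outer reduct
$\sy{run}(\sy{lam}([x]Z(x)),\sy{arg}(Y,K))$. The inner reduct is
irreducible, so the system is not development closed. But the third
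rule closes the peak towards the inner reduct. With least seals, both
$S(\pi)$ and the set of sealed positions of the inner step are $\{1\}$,
so Theorem~\ref{thm-main} applies.


\section{Folded rules and cost of a path}
\label{sec-fold}

\begin{dfn}[Folded rules]
Let $\rho=l\to r$ and $s\in S_\rho$. Let $\vec y$ be the variables bound
above $s$ in $r$, and let $Z_1,\ldots,Z_k$ be the metavariables of
$r|_s$. We introduce a new function symbol $\delta_{\rho,s}$. The
metaterm $\hat r$ is obtained from $r$ by replacing each such $r|_s$ by
\[
\delta_{\rho,s}(\vec y,\ [\vec x_1]Z_1(\vec x_1),\ldots,
[\vec x_k]Z_k(\vec x_k)).
\]
We write $\fw$ for a step by a {\em folded rule} $l\to\hat r$, and keep
$\to$ for the steps of $\cR$.
\end{dfn}

In $\hat r$, all holes are simple and no metavariable is repeated. We
give folded rules the empty seal, so all the metavariables of $\hat r$
are open. The notation $S_\rho$ always refers to the original rule.

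In this section and the next, terms may contain the symbols $\delta$.
The displayed abstractions are regarded as belonging to the symbol.
Since no pattern contains a $\delta$, rewriting never separates them
from it.

The {\em unfolding} $u^\circ$ of $u$ removes the new symbols. It
commutes with all the other constructions, and
\[
\delta_{\rho,s}(\vec a,[\vec x_1]b_1,\ldots,[\vec x_k]b_k)^\circ
\]
is obtained from $r|_s$ by substituting $\vec a^{\,\circ}$ for $\vec y$
and $\ul(\vec x_i).b_i^\circ$ for each $Z_i$.

For a development $\pi:a\dev b$ without new symbols, let $\hat b$ be the
metaterm obtained by using $\hat r$ instead of $r$ in every application
of clause (4).

\begin{prop}
\label{prop-unfold}
\hfill
\begin{enumerate}
\item[(1)] $\hat r^{\,\circ}=r$, and unfolding commutes with
  substitutions and valuations.
\item[(2)] If $v$ is obtained from $u$ by replacing a subterm $a$ by a
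  term $b$ with $a^\circ\to^*b^\circ$, then $u^\circ\to^*v^\circ$.
\item[(3)] If $u\to v$ or $u\fw v$, then $u^\circ\to^*v^\circ$.
\item[(4)] For $\pi:a\dev b$, we have $\hat b^{\,\circ}=b$, and $\hat b$
  coincides with $b$ outside $S(\pi)$.
\end{enumerate}
\end{prop}

Consider a step at $p$, folded or not. A position of its source and a
position of its result {\em correspond} in two cases:
\begin{itemize}
\item[--] they are equal and not under $p$;
\item[--] they are $pqm$ and $pq'm$, where $q$ and $q'$ are the holes of
  an open metavariable in the two sides of the rule.
\end{itemize}
Correspondence is one-to-one. In the second case, the two subterms are
equal up to a renaming of variables.

\begin{prop}
\label{prop-reduct}
Let $L\to t$ be a step of a critical peak, at position $p$ and by the
rule $\rho=l\to r$. Then $P=pS_\rho$ is a seal of $t$. A position of
$\Sk(t)$ that is not under $P$ belongs to $p\,\Sk(r)$ or corresponds to
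a position of $\Sk(L)\setminus p\,\Sk(l)$. A hole of $t$ that is not
under $P$ corresponds to the hole of $L$ with the same metavariable.
\end{prop}

We will transform conversions whose forward steps are folded and whose
backward steps are not. Backward steps may therefore still duplicate
forward steps. To make these copies free of charge, we count only what
happens in a {\em zone}: the part of the term in which a forward step
could meet one of the backward steps on its left.

\begin{dfn}[Paths, zones and cost]
An {\em edge} from $a$ to $b$ is either a {\em forward} edge $a\fw b$ or
a {\em backward} edge $a\leftarrow b$. A {\em path} is a finite sequence
of consecutive edges. A {\em zone} of a term is a prefix-closed,
possibly empty, set of its positions.

Let $e$ be an edge from $a$ to $b$, at position $p$, coming from the
rule $\rho=l\to r$. Put $(g,d)=(l,\hat r)$ if $e$ is forward, and
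$(g,d)=(r,l)$ if $e$ is backward. Let $M$ be a zone of $a$.
\begin{itemize}
\item[--] $e$ is {\em admissible} from $M$ if it is forward, or if
  $M\cap pS_\rho=\emptyset$.
\item[--] The {\em cost} of $e$ from $M$ is $\#(M\cap p\,\Sk(g))$.
\item[--] The {\em exit zone} $e(M)$ is $M$ if $e$ is forward and
  $p\notin M$. Otherwise, it consists of the proper prefixes of $p$,
  the positions $p\,\Sk(d)$, and the positions of $b$ that correspond to
  a position in $M$.
\end{itemize}
These notions extend to paths by entering each edge with the exit zone
of the previous one and adding up the costs.
\end{dfn}

The set $e(M)$ is a zone of $b$. A backward edge admissible from $M$ has
no position of $M$ under its sealed positions, because $M$ is
prefix-closed. We write $M|_o$ for $\{m\mid om\in M\}$.

\begin{prop}
\label{prop-zone}
\hfill
\begin{enumerate}
\item[(1)] (Monotonicity) Let $M'\subseteq M$ be zones. A path admissible
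  from $M$ is admissible from $M'$. From $M'$ it costs no more, and its
  exit zone is included in the one from $M$.
\item[(2)] (Locality) Suppose that all the edges of a path lie under $o$.
  Its admissibility, its cost and the part of its exit zone under $o$
  are those of the same path performed in the subterm at $o$, from
  $M|_o$. Elsewhere the zone is unchanged, except that a backward edge
  adds the proper prefixes of $o$.
\end{enumerate}
\end{prop}


\section{Confluence proof}
\label{sec-proof}

In this section, $\cR$ and its seals satisfy the hypothesis of
Theorem~\ref{thm-main}. We eliminate the peaks $a\leftarrow u\fw b$ of a
path one at a time. A peak without overlap is eliminated at no extra
cost, and a peak with overlap at a strictly smaller cost.

\begin{lem}[Peaks without overlap]
\label{lem-swap}
Let $a\leftarrow u\fw b$ be admissible from $M$, with exit zone $N$, and
suppose that its two steps do not overlap. Then there is a path from
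$a$ to $b$, made of forward edges followed by at most one backward
edge, which is admissible from $M$, costs no more, and has its exit zone
included in $N$.
\end{lem}

\begin{prf}
Let $e_1$ be the backward edge, at $p_1$ with rule $l_1\to r_1$. Let
$e_2$ be the forward edge, at $p_2$ with rule $l_2\to\hat r_2$.

(1) If $p_1$ and $p_2$ are disjoint, exchange the two edges. By
locality, admissibility, cost and exit zone do not change.

(2) Suppose that $e_2$ lies under the hole of an open metavariable of
$l_1\to r_1$. Perform $e_2$ first, at the corresponding position of $a$,
and then $e_1$. In both orders, $e_2$ finds the same zone under the hole
and, being forward, changes nothing outside it. So again nothing
changes.

(3) Suppose that $e_2$ lies under the hole in $l_1$ of a metavariable
$Z$ that is not open. Write $u|_{p_1}=l_1\sigma$ and
$b|_{p_1}=l_1\sigma'$. Perform $e_2$ in every copy of the body of $Z$ in
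$r_1\sigma$, so that $r_1\sigma\fw^*r_1\sigma'\leftarrow l_1\sigma'$. All
these forward steps lie under the sealed positions of $e_1$, hence
outside $M$. They cost nothing and leave $M$ unchanged. In the original
path, $p_2\notin e_1(M)$, so $e_2$ had no cost and no effect either.

(4) Suppose that $e_1$ lies under the hole $q$ of a metavariable $Z$ of
$l_2$. Perform $e_2$ first. This costs no more than before, since $M$ is
included in $e_1(M)$ outside the subterm at $p_2q$. If $Z$ does not
occur in $\hat r_2$, we have reached $b$. Otherwise $Z$ has exactly one
hole $q'$ in $\hat r_2$, and we perform $e_1$ under $p_2q'$. There it
finds the zone $M|_{p_2q}$, as it did before. So it is admissible, has
the same cost, and leaves the same zone under the hole.

It remains to check the rest of the exit zone in case (4). We have
$p_2\in e_1(M)$. Hence $N$ contains the proper prefixes of $p_2$, the
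set $p_2\,\Sk(\hat r_2)$, and all the positions that correspond through
$e_2$ to positions of $M$ not under $p_2q$. The new exit zone contains
no other position outside the hole.
\end{prf}

Next, we turn a closing development into a path. Let $c$ and $c'$ be
metaterms, let $M$ be a zone of $c\tau$, and let $M'$ be a zone of
$c'\tau$. We say that $M'$ {\em inherits from} $M$ if, whenever $h'$ is a
simple hole of $c'$ and $h'm\in M'$, there is a hole $h$ of $c$, with the
same metavariable, such that $hm\in M$.

\begin{lem}[Cost of a development]
\label{lem-dev}
Let $\pi:a\dev b$ be a development between metaterms without new
symbols, and let $\tau$ be a valuation whose bodies are terms.
\begin{enumerate}
\item[(1)] Let $M$ be a zone of $b\tau$ that contains no position of
  $S(\pi)$. Then there is a path of backward edges from $b\tau$ to
  $a\tau$ which is admissible from $M$, costs at most
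  $\#(M\cap\Sk(b))$, and whose exit zone inherits from $M$.
\item[(2)] Let $M$ be a zone of $a\tau$ that contains no non-simple hole
  of $a$. Then there is a path of forward edges from $a\tau$ to
  $\hat b\tau$ which costs at most $\#(M\cap\Sk(a))$ from $M$, and whose
  exit zone inherits from $M$.
\end{enumerate}
\end{lem}

\begin{prf}
By induction on $\pi$. If $\pi$ is empty, take the empty path. For
clause (2) of Definition~\ref{dfn-dev}, concatenate the paths obtained
for the arguments and use locality.

For clause (3) with $\pi$ not empty, $a=Z(\vec a)$ is a non-simple hole
and $S(\pi)=\{\eps\}$. So $M=\emptyset$ in both statements. Let
$\tau(Z)=\ul(\vec x).v$. At each occurrence of each $x_i$ in $v$, perform
the path obtained for $\pi_i$ from the empty zone. These occurrences are
disjoint, so the whole path is admissible and costs nothing. In (1), $a$
has no simple hole, and in (2) the exit zone is empty. Thus inheritance
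holds in both cases.

For clause (4), let $a=l\theta$ and $b=r\theta'$, with rule $\rho$.

(1) Begin with the backward edge at the root, from $r\theta'\tau$ to
$l\theta'\tau$. It is admissible because $S_\rho\subseteq S(\pi)$, and it
costs $\#(M\cap\Sk(r))$. It leaves a zone $M_i$ under the hole of $Z_i$
in $l$. If $Z_i$ is open, with hole $q_i$ in $r$, then $M_i=M|_{q_i}$.
Otherwise $M_i=\emptyset$. In both cases $M_i$ contains no position of
$S(\pi_i)$, so we can continue under each hole with the path obtained
for $\pi_i$ and $M_i$. The sets $\Sk(r)$ and $q_i\,\Sk(b_i)$, for $Z_i$
open, are disjoint subsets of $\Sk(b)$. This gives the bound on the
cost. Every hole of $a$ is a hole of some $a_i$, and the holes of $b_i$
are holes of $b$ when $Z_i$ is open. So inheritance follows from the
induction hypothesis.

(2) Begin with the paths obtained for the $\pi_i$, under the holes of
$l$. They do not change the zone on $\Sk(l)$. End with the forward edge
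at the root, which costs $\#(M\cap\Sk(l))$ and leads to $\hat b\tau$.
Since $\Sk(a)$ is the disjoint union of $\Sk(l)$ and the shifted sets
$\Sk(a_i)$, the cost is as claimed. Every hole of $\hat b$ is a hole of
some $\hat b_i$, and the last edge transfers the zone under it
unchanged. So inheritance follows again.
\end{prf}

Closing a peak with overlap may change the contents of the symbols
$\delta$ created by its forward step. We need a notation for this. Let
$N$ and $N'$ be zones of terms $b$ and $b'$, and let $P$ be a set of
disjoint positions. We write $(b,N)\succeq_P(b',N')$ if:
\begin{itemize}
\item[--] $b$ and $b'$ coincide outside $P$;
\item[--] for each $q\in P$, $b|_q$ is headed by a $\delta$ and
  $(b|_q)^\circ\to^*(b'|_q)^\circ$;
\item[--] every position of $N'$ that is not under $P$ belongs to $N$.
\end{itemize}

\begin{lem}[Peaks with overlap]
\label{lem-merge}
Let $a\leftarrow u\fw b$ be admissible from $M$, with exit zone $N$, and
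suppose that its two steps overlap. Let $P$ be the set of positions of
the symbols $\delta$ created by the forward step. Then there is a path
from $a$ to some term $b'$ which is admissible from $M$, has a strictly
smaller cost, and has an exit zone $N'$ with $(b,N)\succeq_P(b',N')$.
\end{lem}

\begin{prf}
By Property~\ref{prop-peak}, the peak is an instance, in some context,
of a critical peak $t_1\leftarrow L\to t_2$ whose second step has been
folded. The zone $N$ contains the proper prefixes of the position of
this instance. By locality, we may therefore assume that the context is
empty.

Let $e_1$ and $e_2$ be the two edges. Let $p_i$, $l_i\to r_i$ and $P_i$ be
the position, rule and sealed positions of the step $L\to t_i$. Then
$P=P_2$, $a=t_1\tau$ and $b=\hat t_2\tau$, where $\hat t_2$ is the result
of the folded step on $L$. Put
\[
A_1=p_1\,\Sk(l_1),\qquad A_2=p_2\,\Sk(l_2),\qquad K=e_1(M).
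\]
We have $A_1\cup A_2=\Sk(L)$, $A_1\cap A_2\neq\emptyset$ and
$A_1\subseteq K$. As $p_2$ is a prefix of every element of $A_2$, it
follows that $p_2\in K$. By admissibility, no position of $M$ is under
$P_1$.

{\em The new path.} There are two cases.
\begin{itemize}
\item[--] The critical peak is closed towards $t_1$, by
  $\pi:t_2\dev t_1$. Then $S(\pi)$ is under $P_1$, so
  Lemma~\ref{lem-dev}(1) applies. Put $c=t_2$.
\item[--] Otherwise, it is weakly closed towards $t_2$, by
  $\pi:t_1\dev w$ and $t_2\to^*w$. (This includes being closed towards
  $t_2$.) The non-simple holes of $t_1$ are under $P_1$ by
  Property~\ref{prop-reduct}, so Lemma~\ref{lem-dev}(2) applies. Put
  $c=\hat w$.
\end{itemize}
In both cases we obtain a path from $a$ to $b'=c\tau$. It is admissible
from $M$, it costs at most $\#(M\cap\Sk(t_1))$, and its exit zone $N'$
inherits from $M$.

The metaterms $c$, $t_2$ and $\hat t_2$ coincide outside $P$. Moreover,
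$(\hat t_2|_q)^\circ=t_2|_q\to^*(c|_q)^\circ$ for every $q\in P$. In the
second case, both facts use Property~\ref{prop-unfold}(4) and the
hypothesis that $S(\pi)$ and the steps from $t_2$ to $w$ are under $P$.
Applying $\tau$ gives the first two conditions of $\succeq_P$.

{\em The cost.} The original path costs
\[
\#(M\cap p_1\,\Sk(r_1))+\#(K\cap A_2).
\]
By Property~\ref{prop-reduct}, a position of $M\cap\Sk(t_1)$ either
belongs to $p_1\,\Sk(r_1)$ or corresponds through $e_1$ to a position of
$\Sk(L)\setminus A_1=A_2\setminus A_1$. In the latter case, that position
is in $K$. Since $A_1\cap A_2\subseteq K$, the original cost is at least
\[
\#(M\cap\Sk(t_1))+\#(A_1\cap A_2).
\]
This is strictly more than the cost of the new path.

{\em The exit zone.} Let $n\in N'$ not be under $P$. As $c$ coincides
with $t_2$ outside $P$, there are two possibilities.

Suppose that $n\in\Sk(t_2)$. By Property~\ref{prop-reduct}, either $n$
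belongs to $p_2\,\Sk(\hat r_2)$, or it corresponds through $e_2$ to a
position of $\Sk(L)\setminus A_2\subseteq A_1\subseteq K$. Since
$p_2\in K$, in both cases $n\in e_2(K)=N$.

Otherwise $n=h'm$, where $h'$ is a hole of $t_2$ that is not under $P$.
This hole is simple. Let $W$ be its metavariable. By inheritance, $t_1$
has a hole $h$ carrying $W$ with $hm\in M$. Then $h$ is not under $P_1$.
By Property~\ref{prop-reduct}, both $h$ and $h'$ correspond to the unique
hole $k$ of $W$ in $L$. Hence $km\in K$ and $h'm\in N$.
\end{prf}

To use Lemma~\ref{lem-merge} inside a longer path, we must know that the
later steps do not depend on what has been changed. Along a forward
path, an occurrence of a symbol $\delta$ can be followed by
correspondence until it is erased, since it belongs to no pattern. We
call a forward path {\em tidy} if none of its steps takes place under a
symbol $\delta$ created by its first step.

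\begin{lem}[Tidying]
\label{lem-tidy}
Every non-empty forward path can be replaced by a tidy one with the same
ends, the same length, and the same cost from every zone.
\end{lem}

\begin{prf}
Two consecutive forward edges can be exchanged if their positions are
disjoint, or if the second lies under a hole of the right-hand side of
the first. In the latter case, that right-hand side contains the
metavariable only once, at a simple hole, so the inner step is simply
performed under the matching hole of the left-hand side. As in cases
(1) and (2) of Lemma~\ref{lem-swap}, such an exchange changes neither
the cost nor the exit zone.

Among the paths obtainable by such exchanges, choose one whose first
step is as deep as possible in the initial term. Suppose that it is not
tidy. Let $e$ be its earliest step under a $\delta$ created by the first
step. After each intermediate step, this $\delta$ is either disjoint
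from that step or under a hole of its right-hand side. So $e$ can be
moved back until it comes second.

Below its symbols $\delta$, a folded right-hand side has only variables,
abstractions and holes. As $e$ contracts a subterm headed by a function
symbol, it lies under one of these holes. One more exchange puts it
first, strictly below the position of the former first step. This
contradicts our choice.
\end{prf}

\begin{lem}[Replay]
\label{lem-replay}
Let $(b,N)\succeq_P(b',N')$. Consider a forward path from $b$ to $v$ with
no step under the symbols $\delta$ at $P$, these being followed by
correspondence. Then there is a forward path from $b'$ to some $v'$ with
$v^\circ\to^*v'^\circ$, whose cost from $N'$ is at most the cost of the
given path from $N$.
\end{lem}

\begin{prf}
By induction on the length of the path. For the empty path, use
Property~\ref{prop-unfold}(2).

Otherwise, the first step is not under $P$ and its pattern contains no
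$\delta$. So its pattern has no position under $P$. By (A), the same rule
applies to $b'$ at the same position. It costs no more there, because
$N'$ is included in $N$ on the pattern. Each subterm at $P$ is left in
place, erased, or moved once with its variables renamed, in the same way
in $b$ and in $b'$. So the two results, with their exit zones, are
related by $\succeq_{P'}$, where $P'$ is the set of positions
corresponding to $P$. We conclude by the induction hypothesis.
\end{prf}

\begin{lem}[Elimination of backward edges]
\label{lem-elim}
If there is a path from $a$ to $v$ that is admissible from the empty
zone, then $a\fw^*w$ for some $w$ such that $v^\circ\to^*w^\circ$.
\end{lem}

\begin{prf}
We use lexicographic induction on three numbers: the cost of the path
from $\emptyset$, the number of its backward edges, and the number of
edges that follow its last backward edge.

If there is no backward edge, take $w=v$. If the last edge is a backward
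edge $v'\leftarrow v$, remove it. We have $v^\circ\to^*v'^\circ$ by
Property~\ref{prop-unfold}(3), and the induction hypothesis applies to
the remaining path.

Otherwise, the last backward edge is followed by a non-empty forward
path. By Lemma~\ref{lem-tidy}, we can make the latter tidy without
changing any of the three numbers. Consider the peak formed by its first
edge and the last backward edge.

If the two steps do not overlap, apply Lemma~\ref{lem-swap}. The new path
has the same ends and is admissible. By monotonicity, its cost has not
increased. Either a backward edge has disappeared, or there is one edge
fewer after the last backward edge. So the induction hypothesis applies.

If the two steps overlap, apply Lemma~\ref{lem-merge} to the peak. Then
apply Lemma~\ref{lem-replay} to the remaining forward edges, as tidiness
allows. Forward edges are always admissible, so we obtain an admissible
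path of strictly smaller cost, from $a$ to a term $v'$ with
$v^\circ\to^*v'^\circ$. The induction hypothesis applies again.
\end{prf}

\noindent{\bf Proof of Theorem~\ref{thm-main}.}
Let $t$ be a term without new symbols, and let $t\to v$. We show, by
induction on the length of a reduction $t\to^*t'$, that there is a term
$w$ with $t'\fw^*w$ and $v\to^*w^\circ$.

If $t'=t$, perform the folded version of the step $t\to v$. Suppose now
that the claim holds for $t'$ with $w$, and that $t'\to t''$. The path
$t''\leftarrow t'\fw^*w$ is admissible from $\emptyset$, since its only
backward edge comes first. Lemma~\ref{lem-elim} gives $t''\fw^*w'$ with
$w^\circ\to^*w'^\circ$. This proves the claim for $t''$.

Finally, $t'$ contains no new symbol, so
$t'=t'^\circ\to^*w^\circ$ by Property~\ref{prop-unfold}(3). Thus $v$ and
$t'$ have a common reduct. As this holds for every step $t\to v$ and
every reduction $t\to^*t'$, the system $\cR$ is confluent.
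\hfill$\Box$


\section{Applications}
\label{sec-app}

Different choices of seals give different criteria. The largest seals
give back the known one.

\begin{cor}[Van Oostrom \cite{vo}, fully extended case]
Let $\cR$ satisfy (A). Suppose that the inner reduct develops to the
outer reduct in every critical peak with a step below the root. Suppose
also that, in every critical peak with both steps at the root, each
reduct develops to some reduct of the other. Then $\cR$ is confluent.
\end{cor}

\begin{prf}
Take $S_\rho=\{\eps\}$ for every rule. Every position is then under the
sealed positions of a step at the root.
\end{prf}

Small seals give the results on L\'evy's questions. In a first-order
system, we say that a development {\em copies} a term if that term is
some $b_i$ in a use of clause (4) of Definition~\ref{dfn-dev}, and $Z_i$
occurs at least twice in the right-hand side. We call a constant {\em
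idle} if it occurs in no left-hand side.

\begin{thm}[First-order systems]
\label{thm-fo}
Let $\cR$ be a left-linear first-order system. Suppose that, for every
critical pair $(t_1,t_2)$, there is a development $t_1\dev t_2$ or
$t_2\dev t_1$ in which every copied term contains a variable or an idle
constant. Then $\cR$ is confluent.
\end{thm}

\begin{prf}
Call variables and idle constants {\em tracers}. Call {\em fork} of a
term the meet of two distinct occurrences of the same tracer. Let
$S_\rho$ be the set of topmost forks of the right-hand side of $\rho$.
This is a seal.

Let $\pi:t_i\dev t_j$ be a development given by the hypothesis. By
induction on $\pi$, every element of $S(\pi)$ is a fork of $t_j$. Indeed,
in clause (4), an element of $S_\rho$ is the meet of two occurrences in
$r$ of an idle constant or of a variable. The constant is still present
in $r\theta'$. The variable is replaced by a copied term, which contains
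a tracer.

Now let $L\to t_j$ be the step of the critical peak, at $p$ and with
right-hand side $r_j$. The term $L$ is linear and contains no idle
constant. So two occurrences of a tracer in $t_j$ come from two
occurrences in $r_j$ of the same idle constant or of the same variable.
Every fork of $t_j$ is therefore $pq$ for a fork $q$ of $r_j$, and hence
lies under the sealed positions of that step. Thus the peak is closed
towards $t_j$, and Theorem~\ref{thm-main} applies.
\end{prf}

\begin{cor}
The three questions of Problem~13 have positive answers for all systems
in which no closing step copies a ground term. They also have positive
answers, with no condition on the closing steps, for all systems whose
left-hand sides contain no constant.
\end{cor}

\begin{prf}
Single and parallel steps are developments. If no constant occurs in a
left-hand side, every term contains a variable or an idle constant.
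\end{prf}

Theorem~\ref{thm-fo} is not a consequence of Okui's criterion
\cite{okui}. Consider the rules
\[
\begin{array}{lll}
a\to b, & c\to g(a,b), & g(X,Y)\to g(Y,X),\\
g(a,a)\to c,\quad & c\to g(b,a),\quad & d(X)\to g(X,d(X)).
\end{array}
\]
Every critical pair is closed by at most one step, which copies nothing.
For the peak $g(b,b)\Lleftarrow g(a,a)\to c$, Okui's criterion would
require a development from $c$ to a reduct of $g(b,b)$. There is none.

~

We come to the application that motivated L\'evy's third question. Here
no side condition is left, at first order or at higher order.

\begin{thm}[Completion without termination]
\label{thm-compl}
Let $\cR$ satisfy (A). Suppose that, for every critical pair
$(t_1,t_2)$ with $t_1\neq t_2$, one of $t_1\to t_2$ and $t_2\to t_1$ is a
rule of $\cR$, up to renaming. Then $\cR$ is confluent.
\end{thm}

\begin{prf}
Take the least seals. If $t_i\to t_j$ is a rule, its application at the
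root is a development $\pi$, and $S(\pi)$ is the least seal of $t_j$. By
Property~\ref{prop-reduct}, the sealed positions of the step $L\to t_j$
also form a seal of $t_j$. So $S(\pi)$ lies under them.
\end{prf}

Thus one may add non-trivial critical pairs as rules, in any orientation
that yields a rule satisfying (A), without using any ordering. If every
such pair is eventually added, the resulting system is confluent, and it
has the same conversion relation as the initial one.

Finally, Blanqui asks when confluence passes from an IDTS $\cI$ to its
extension $\beta\cI$ by the rule $\beta$ \cite[Appendix~A]{blanqui}. If
$@$ occurs in no left-hand side of $\cI$, adding $\beta$ creates no
non-trivial critical pair. So, whenever such an $\cI$ satisfies the
hypothesis of Theorem~\ref{thm-main}, so does $\beta\cI$, and both are
confluent.


\section{Conclusion}
\label{sec-concl}

We have shown that the direction in which a critical pair is closed can
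be chosen pair by pair, for developments and at higher order, provided
that closing developments respect the seals. This contains the
development closedness theorem for fully extended systems, and justifies
left-linear completion without termination.

~

Three questions remain.

First, Problem~13 is still open when a closing step copies a ground term
built from the constants of left-hand sides. The rules
$g(k,e,e)\to d(e)$, $k\to k'$ and $d(X)\to g(k',X,X)$ show the situation.
If $e$ is irreducible, adding the instance $d(e)\to g(k',e,e)$ leaves the
rewrite relation unchanged and brings this system within
Theorem~\ref{thm-fo}. If $e$ is reducible, the two copies may have to be
reduced in different ways, and they can no longer be kept folded. By
Theorem~\ref{thm-fo}, any counter-example to one of L\'evy's questions
must have a closing step that copies a ground term.

Second, we seal a substitution $Z(Y)$ as a whole. It should be enough to
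seal the copies of $Y$. This would admit closing $\beta$-steps whose body
extends outside the sealed part of the peak.

Third, full extension is used in Lemma~\ref{lem-replay}, because
refolding a subterm may add free variables that unfolding would erase.
Rules such as $\eta$ would require a finer treatment of these variables.


\section*{Appendix: Proofs}

\subsection*{Property~\ref{prop-peak}}

Since the two patterns intersect, their union is a prefix-closed set of
positions of the subterm contracted by the outer step. Keep this part of
the subterm. Replace each maximal subterm outside it by a fresh
metavariable, applied to all the variables bound above it in the part
kept. Every variable in the part kept is bound there, because left-hand
sides are closed. So we obtain a linear fully extended pattern $L$, and
the removed subterms define $\tau$. By (A), both rules apply to $L$ at
the same relative positions. These steps are at rigid positions, so they
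commute with $\tau$.

\subsection*{Property~\ref{prop-unfold}}

(1) Unfolding
$\delta_{\rho,s}(\vec y,[\vec x_1]Z_1(\vec x_1),\ldots)$ gives $r|_s$, so
$\hat r^{\,\circ}=r$. Commutation follows by induction on metaterms. At a
symbol $\delta$, it is the usual law for composing substitutions and
valuations.

(2) By induction on the context of the subterm. At a symbol $\delta$, use
the compatibility of $\to^*$ with substitutions and valuations.

(3) Let $\sigma^\circ$ be $\sigma$ with its bodies unfolded. By (1),
$l\sigma$ unfolds to $l\sigma^\circ$, and both $r\sigma$ and
$\hat r\sigma$ unfold to $r\sigma^\circ$. Conclude by (2).

(4) By induction on $\pi$. In clause (4), the equality follows from (1).
Moreover, $r$ and $\hat r$ coincide outside $S_\rho$, and the remaining
holes are simple and carry open metavariables, to which the induction
hypothesis applies. In clause (3), either $\pi$ is empty and $\hat b=b$,
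or $S(\pi)=\{\eps\}$. The other clauses are immediate.

\subsection*{Property~\ref{prop-reduct}}

Write $L|_p=l\theta$. Since $p\,\Sk(l)\subseteq\Sk(L)$, the bodies of
$\theta$ are the subterms of $L$ at the holes of $l$. Their holes are
simple, and each metavariable of $L$ occurs in at most one of them or in
the context of $p$, once only.

Outside $P$, the metaterm $t$ consists of the context of $p$, the part of
$\Sk(r)$ that is not under $S_\rho$, and one renamed copy of the body of
each open metavariable. This gives the description of its skeleton and
of its holes, and shows that these holes are simple. The body of any
other metavariable of $r$ appears only under a single element of $P$.
Hence $P$ is a seal of $t$.

\subsection*{Property~\ref{prop-zone}}

It suffices to consider one edge $e$, at position $p$.

(1) Admissibility and cost are clearly monotone, and so is each of the
two clauses defining the exit zone. The remaining case is that of a
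forward edge with $p\in M\setminus M'$. Then $M'$ has no position under
$p$, so each of its positions corresponds to itself. Hence
$e(M')=M'\subseteq e(M)$.

(2) Admissibility and cost involve only positions under $p$. Outside the
subterm at $p$, the only positions that $e$ can add are the proper
prefixes of $p$. A forward edge does so only when $p\in M$, and they are
then already in $M$.

\end{document}
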